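# Multiplicative weights in congestion games: the sharp step-size threshold, generic chaos, and Turing completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palaiopanos, Panageas and Piliouras stated that linear multiplicative weights converges in every congestion game at every admissible constant step size. They asked whether the exponential variant can be chaotic from generic initial conditions. We show that the convergence statement is false as stated, and that the answer to the question is yes for both variants. With $N$ players and costs in $[0,1]$, both variants have convergence threshold $(1+o(1))\sqrt{8\pi/N}$. At a constant multiple of this step size, there is an open set of games in which 99% of initial conditions have chaotic orbits. Finally, both variants are Turing complete in congestion games at every fixed step size, and convergence to equilibrium is undecidable. This answers a question of Andrade, Frongillo and Piliouras, who posed it for general matrix games.

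## 1. Introduction

A congestion game has $N$ players and finitely many resources, each with a positive cost function $c_e$ of its load. A strategy is a set of resources, and the cost $c_i(s)$ of player $i$ at a profile $s$ is the total cost of the resources she uses. Call the game *normalized* if $c_i(s)\le1$ always.

At a mixed profile $p$, let $c_{i\gamma}$ be the expected cost of strategy $\gamma$ to player $i$, and let $\hat c_i=\sum_\gamma p_{i\gamma}c_{i\gamma}$. The *Nash gap* is $\max_{i,\gamma}(\hat c_i-c_{i\gamma})$. Let $\Psi(p)$ be the expectation of Rosenthal's potential $\sum_e\sum_{j\le \mathrm{load}(e)}c_e(j)$.

The linear and exponential multiplicative weights rules, with step size $\varepsilon\in(0,1)$, are
$$
\text{(L)}\quad p'_{i\gamma}\propto p_{i\gamma}(1-\varepsilon c_{i\gamma}),
\qquad\qquad
\text{(E)}\quad p'_{i\gamma}\propto p_{i\gamma}(1-\varepsilon)^{c_{i\gamma}} .
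$$
Write $H$ for the update map and $\eta=-\ln(1-\varepsilon)$.

### Previous results

*Convergence.* The main theorem of Palaiopanos, Panageas and Piliouras [1] states that (L) decreases $\Psi$ and converges to fixed points for every admissible step size. In a normalized game, every $\varepsilon<1$ is admissible. For (E), small steps were studied in [2]. Cen, Chen and Chi [3] proved that the potential is monotone when $\eta<1/\sqrt N$.

*Chaos.* In [1], rule (E) is shown to have Li–Yorke chaos for $\varepsilon=1-e^{-40}$, on the measure-zero set of symmetric initial conditions of a symmetric two-player game. The authors ask whether irregular trajectories can be constructed "for generic initial conditions, possibly in larger congestion games". Later work developed a detailed theory of chaos for nonatomic populations [4, 5]. Those models do not address perturbations of individual players in a finite game.

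*Computation.* Andrade, Frongillo and Piliouras proved that the continuous-time replicator dynamics in general matrix games can approximate arbitrary dynamics [6] and is Turing complete [7]. Hirota [8] obtained noncomputable basin probabilities, also in continuous time. For discrete-time multiplicative weights, [7] simulates bounded computations and leaves Turing completeness as "an important open question".

### New results

Every theorem below holds for each of (L) and (E).

**Theorem A (sharp threshold).** Fix $L>0$ and let $N$ be sufficiently large.

1. Suppose $L<\sqrt{8\pi}$ and $\varepsilon\le L/\sqrt N$. In every normalized $N$-player game, $\Psi$ strictly decreases away from fixed points, and every interior orbit converges to a single Nash equilibrium.
2. Suppose $L>\sqrt{8\pi}$ and $\varepsilon\ge L/\sqrt N$. There is a normalized $N$-player game on two identical parallel links, with nondecreasing costs, in which all but countably many symmetric orbits fail to converge.

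Part 1 does not assume that fixed points are isolated. Part 2 contradicts the convergence theorem of [1] at every step size.

Beyond the threshold, the dynamics can approximate any smooth map.

**Theorem B (universality).** Let $K\subset\mathbb R^d$ be nonempty and compact, let $f:\mathbb R^d\to\mathbb R^d$ be smooth with $f(K)\subset\operatorname{int}K$, and let $\delta>0$. There are $C,r>0$ with the following property. For every $\varepsilon\le\frac12$ there is a normalized game with at most $C/\varepsilon^2$ players, each having two strategies. Its space of log-odds has affine coordinates $(u,w,\zeta)\in\mathbb R^d\times\mathbb R^{d+1}\times Z$, with $Z$ a normed space, such that on
$$\mathcal R=K\times\{\|w\|_\infty\le r\}\times\{\|\zeta\|\le1\}$$
the following hold.

1. $H^3(\mathcal R)\subset\operatorname{int}\mathcal R$, and the uniform profile lies in $\operatorname{int}\mathcal R$.
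2. $H^3$ is $\delta$-close in $C^1$ to $(u,w,\zeta)\mapsto(f(u),0,\zeta)$.
3. Along every orbit starting in $\mathcal R$, $\zeta\to0$ exponentially, and the Nash gap is always at least $1/C$.

**Theorem C (generic chaos).** There is an absolute constant $C$ with the following property. For every $\varepsilon\le\frac12$ and $\delta>0$ there are strategy sets for at most $C/\varepsilon^2$ players, a nonempty **open set of normalized cost functions**, and an **open set $\Omega$ of mixed profiles of relative Lebesgue measure at least $1-\delta$**, such that in each of these games:

1. every orbit starting in $\Omega$ has Nash gap at least $1/C$ at all times;
2. every such orbit has a positive Lyapunov exponent: $\liminf_t\frac1t\ln\|DH^t\|\ge\frac13\ln2$;
3. almost no orbit starting in $\Omega$ is asymptotic to a periodic orbit.

The order $\varepsilon^{-2}$ is optimal by Theorem A. The measure $1-\delta$ cannot be raised to $1$: for generic costs, a minimizer of the potential is a strict equilibrium, so it attracts an open set. In Theorems B and C, the assumption $\varepsilon\le\frac12$ serves only to make the bound on the gap uniform.

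A FRACTRAN program is a finite list of positive fractions. It repeatedly multiplies a positive integer by the first fraction that gives an integer, and halts if there is none. These programs simulate all Turing machines, and some have an undecidable halting set [9].

**Theorem D (Turing completeness).** For every $\varepsilon\in(0,1)$ and every FRACTRAN program, there is a normalized game with two strategies per player that simulates the program. Input $k$ is encoded by a rational interior profile $p^k$ in which all players but one are uniform.

- If the program halts on $k$, the orbit of $p^k$ converges to a Nash equilibrium.
- Otherwise its Nash gap stays above a positive constant forever.

If $\varepsilon$ is algebraic, then the costs are algebraic and $p^k$ is computable from $k$.

**Corollary E.** For each fixed algebraic $\varepsilon\in(0,1)$, it is undecidable whether the orbit of the uniform profile converges in a given normalized congestion game with algebraic costs. Also, exponential multiplicative weights in matrix games is Turing complete.

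**Scope.** The games in Theorems B–D have exponentially many resources. Their cost functions are positive, as in [1], but need not be monotone. For (E) they can be made strictly increasing, with player costs in a translate of $[0,1]$ (Remark 3). The number of players in Theorem D is not optimized.

**Idea of the proofs.** If $n$ players each shift their probabilities by $1/\sqrt n$, their total load shifts by an amount comparable to its standard deviation. A block of about $\varepsilon^{-2}$ players therefore behaves like one coordinate of a gradient method with step size one. Such a method can be programmed. The same program can also pull the players of each block together, which removes the need for a symmetric start.

## 2. The threshold

### 2.1 A four-player counterexample

Take four players and two parallel links, with $c(1)=\frac12$ and $c(2)=c(3)=c(4)=1$. Let $\varepsilon=50/51$. Suppose every player uses the first link with probability $p=1-q$. Then under (L),
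$$
\frac{p'}{q'}=\frac pq\cdot\frac{1+25q^3}{1+25p^3},
\qquad \Psi=3+\tfrac12(p^4+q^4).
$$
The point $p=3/5$ maps to $39/103$, which is farther from $1/2$. So $\Psi$ increases.

The error in [1] lies in the lemma asserting that a certain polynomial $Q$ has nonnegative coefficients. Its proof identifies $\partial\Psi/\partial p_{i\gamma}$ with $c_{i\gamma}$, but these agree only up to a term independent of $\gamma$. With $\Psi$ written as a homogeneous polynomial, the coefficient of $\prod_i p_{is_i}$ in $Q$ is the maximal player cost minus the potential of $s$. This can be negative.

### 2.2 An inequality for independent sums

**Lemma 1.** Let $\beta_N$ be the least constant such that
$$
\Big(\sum_i\mathbb E|Y_i|\Big)\,\mathbb E\Big|\sum_iY_i\Big|\le\beta_N\sqrt N\sum_i\mathbb EY_i^2
$$
for all independent, finitely supported, centered $Y_1,\dots,Y_N$. Then $\beta_N\le1$ and $\limsup\beta_N\le\sqrt{2/\pi}$.

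*Proof.* The first bound is Cauchy–Schwarz. For the second, normalize $\sum\mathbb EY_i^2=1$. Put $S=\sum Y_i$ and $\tau=N^{-1/4}$.

Each $Y_i$ is a mixture of centered laws with at most two atoms. Sample these component laws first, independently. Call $i$ *small* if the atoms of its component lie in $[-\tau,\tau]$. Let $A^2$ be the sum of the variances of the small components, and let $a^2=\mathbb EA^2$. Let $R$ be the sum of the remaining $Y_i$, so that $\mathbb ER^2=1-a^2$.

A centered law with atoms $u,-w$ has variance $uw$ and absolute mean $2uw/(u+w)$. Using this for the components that are not small, and Cauchy–Schwarz for the small ones, gives
$$N^{-1/2}\sum_i\mathbb E|Y_i|\le a+\frac2{\tau\sqrt N}=a+2\tau.$$

Let $G$ be an independent standard normal variable. The mean central limit theorem [10] says that a sum of independent centered variables $\xi_i$, with total variance $A^2$, is within Wasserstein distance $\sum\mathbb E|\xi_i|^3/A^2$ of $AG$. Applying it conditionally to the small components gives $\mathbb E|S|\le\mathbb E|AG+R|+\tau$.

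The variable $A^2$ is a sum of independent terms in $[0,\tau^2]$ and has mean at most one. Hence $\operatorname{Var}(A^2)\le\tau^2$ and $\mathbb E|A-a|\le\sqrt\tau$. Therefore
$$\mathbb E|S|\le\mathbb E|aG+R|+\tau+\sqrt\tau .$$

For $a>0$, the even function $y\mapsto\mathbb E|aG+y|$ equals $a\sqrt{2/\pi}$ at zero and has second derivative at most $\sqrt{2/\pi}/a$. So
$$a\,\mathbb E|aG+R|\le\sqrt{2/\pi}\,\big(a^2+\tfrac12(1-a^2)\big)\le\sqrt{2/\pi}.$$
This also holds for $a=0$. Since $\mathbb E|S|\le1$, the three bounds give $\beta_N\le\sqrt{2/\pi}+O(\sqrt\tau)$. ∎

### 2.3 Proof of Theorem A(1)

We prove the conclusion, for any $N$, under the condition
$$\eta\,\beta_N\sqrt N<4(1-\varepsilon)^2. \tag{1}$$
This suffices by Lemma 1, since $4/\sqrt{2/\pi}=\sqrt{8\pi}$.

**Descent.** Discard strategies of probability zero. Let $v=p'-p$. Regard $X_i=v_{i\gamma}/p_{i\gamma}$ and $c_{i\gamma}$ as random variables, with $\gamma\sim p_i$. Then $X_i$ is centered. Put $\|v\|^2=\sum_i\mathbb EX_i^2$.

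Under either rule, $p'\ge(1-\varepsilon)p$. Moreover, $X_i$ is a decreasing function of $c_{i\gamma}\in[0,1]$, whose slope has absolute value between $\varepsilon(1-\varepsilon)$ and $\eta/(1-\varepsilon)$. Writing covariances in terms of two independent copies, we obtain
$$
\sum_{i,\gamma}v_{i\gamma}c_{i\gamma}\le-\frac{1-\varepsilon}\eta\|v\|^2,
\qquad
\|v\|^2\ge\varepsilon^2(1-\varepsilon)^2\sum_i\operatorname{Var}_{p_i}(c_{i\gamma}). \tag{2}
$$

For $t\in[0,1]$, let $\mathbb E_t$ denote expectation under $p+tv$. Define
$$d_i(s)=\sum_\gamma v_{i\gamma}c_i(\gamma,s_{-i}),\qquad Y_i=\frac{v_{is_i}}{p_{is_i}+tv_{is_i}}.$$
The $Y_i$ are independent and centered under $\mathbb E_t$, and $\sum\mathbb E_tY_i^2\le\|v\|^2/(1-\varepsilon)$. Since $v_i$ sums to zero and costs lie in $[0,1]$, we have $|d_i|\le\frac12\|v_i\|_1=\frac12\mathbb E_t|Y_i|$.

The potential property gives $\frac d{dt}\Psi(p+tv)=\sum_i\mathbb E_td_i$. Differentiating again,
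$$
\frac{d^2}{dt^2}\Psi(p+tv)=\mathbb E_t\Big[\sum_id_i\sum_jY_j\Big]\le\frac{\beta_N\sqrt N}{2(1-\varepsilon)}\|v\|^2 .
$$
Taylor's formula, (1) and (2) now give
$$\Psi(p)-\Psi(p')\ge c\|v\|^2 \tag{3}$$
for a constant $c>0$.

**Convergence to a point.** We use the standard Łojasiewicz argument (see [11]) in the classical square-root coordinates $x_{i\gamma}=\sqrt{p_{i\gamma}}$. The function $F(x)=\Psi(x^2)$ is analytic on a product of spheres. Its gradient there has entries $2x_{i\gamma}(c_{i\gamma}-\hat c_i)$. Also $|x'-x|\le\|v\|$. So (2) and (3) give, along an orbit,
$$F(x_t)-F(x_{t+1})\ge c'\,|\nabla F(x_t)|\,|x_{t+1}-x_t|.$$

Let $F_*=\lim F(x_t)$. If $F(x_t)=F_*$ for some $t$, the orbit is constant from then on. Otherwise, the Łojasiewicz inequality and compactness give $\mu\in(0,1)$ such that $|F-F_*|^\mu\le C|\nabla F|$ wherever $|F-F_*|$ is small. By concavity, for large $t$,
$$(F(x_t)-F_*)^{1-\mu}-(F(x_{t+1})-F_*)^{1-\mu}\ge c''|x_{t+1}-x_t|.$$
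The left side telescopes, so the orbit has finite length and converges.

**The limit is an equilibrium.** Suppose that at the limit of an interior orbit, player $i$ uses $\gamma$ although $\gamma'$ is strictly cheaper. Then $p_{i\gamma'}/p_{i\gamma}$ eventually grows geometrically, which is impossible. This last argument applies to every convergent interior orbit, at any step size. ∎

### 2.4 Balanced games and proof of Theorem A(2)

Consider games in which every player has the two strategies $\pm1$. Put
$$z_i=\tfrac12\ln(p_{i+}/p_{i-}),\qquad m_i=\mathbb Es_i=\tanh z_i,\qquad \Delta_i=c_{i-}-c_{i+}.$$
Call the game *balanced* if $c_i(+,s_{-i})+c_i(-,s_{-i})=1$ always. In a balanced game both rules take the form
$$z_i'=z_i+\psi(\kappa\Delta_i), \tag{4}$$
where
$$
(\psi,\kappa)=\Big(\operatorname{artanh},\ \frac{\varepsilon}{2-\varepsilon}\Big)\ \text{ for (L)},\qquad
(\psi,\kappa)=\Big(\mathrm{id},\ \frac\eta2\Big)\ \text{ for (E)}.
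$$
In both cases $\kappa\ge\varepsilon/2$, and $\psi$ is odd with $\psi'(0)=1$.

Now give each of two parallel links the cost $c(\ell)=\frac12+\frac\mu2\operatorname{sgn}(2\ell-N-1)$, where $\mu=1-1/N$. This game is balanced. Let $S$ be a sum of $N-1$ independent signs, each with mean $\tanh z$. On symmetric profiles, (4) becomes
$$z'=z-\psi(\kappa\mu\,\mathbb E\operatorname{sgn}S).$$

Since $z'-z$ has the sign of $-z$, no orbit tends to $\pm\infty$, and $0$ is the only finite fixed point. The derivative there is $1-\kappa\mu\,\mathbb E_{z=0}|S|$, where $\mathbb E_{z=0}|S|\sim\sqrt{2N/\pi}$. Under the hypothesis, this derivative is below $-1$ for large $N$. So an orbit converges only if it hits $0$ exactly. The map is analytic and nonconstant, so only countably many orbits do. ∎

## 3. Programming a congestion game

Write $\mathrm i=\sqrt{-1}$. The next lemma realizes multilinear functions by congestion games while controlling the total costs. Indexing resources by profiles goes back to Monderer and Shapley [12].

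**Lemma 2.** Let $N\ge2$ and $\omega>0$. Let
$$\Phi(m)=\Phi_0(m)+\operatorname{Re}\sum_k\alpha_k\prod_{j=1}^N(1+\mathrm i\,\omega_{kj}m_j),$$
where $\Phi_0$ is real and multilinear, the sum is finite, and $\omega_{kj}\in[-\omega,\omega]$. Suppose that
$$\max_{\{\pm1\}^N}|\Phi_0|+\omega(1+\omega^2)^{N/2}\sum_k|\alpha_k|<\kappa. \tag{5}$$
Then there is a balanced normalized congestion game whose update is
$$z_j'=z_j+\psi(\partial_j\Phi(m)).$$
Its costs can be chosen algebraic if $\omega$, the $\omega_{kj}$, the $\alpha_k/\kappa$ and the coefficients of $\Phi_0/\kappa$ are algebraic.

*Proof.* The resources are the points $a\in\{\pm1\}^N$. Strategy $s_j$ of player $j$ consists of all $a$ with $a_j=s_j$. For each summand $F$ of $\Phi$, we find nonnegative resource costs under which player $j$ pays $M-s_j\partial_jF(s)$. Here $M$ is the contribution of $F$ to the left side of (5).

*The summand $\Phi_0$.* Let $s^j$ be $s$ with coordinate $j$ reversed. Give resource $a$ cost $(M-\Phi_0(a))/2$ at load $N$, cost $(M+\Phi_0(-a))/2$ at load $1$, and cost zero otherwise. The only resource of load $N$ is $s$. The only resource used by $j$ alone is $-s^j$. So $j$ pays
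$$M-\tfrac12\big(\Phi_0(s)-\Phi_0(s^j)\big)=M-s_j\partial_j\Phi_0(s).$$

*A summand $F=\operatorname{Re}\,\alpha\prod_j(1+\mathrm i\omega_jm_j)$.* Let $\nu$ be the product law on $\{\pm1\}^N$ with means $\omega_j/\omega$. Then $F(m)=\sum_a\nu(a)\operatorname{Re}\,\alpha\prod_j(1+\mathrm i\omega a_jm_j)$. Therefore
$$
s_j\partial_jF(s)=\sum_a\nu(a)\,a_js_j\,r(k_a),
\qquad
r(k)=\operatorname{Re}\big[\alpha\,\mathrm i\omega(1+\mathrm i\omega)^k(1-\mathrm i\omega)^{N-1-k}\big],
$$
where $k_a$ is the number of players other than $j$ who use $a$. Note that $|r|\le M$.

For each $a$, add $\nu(a)(M-r(\ell-1))$ to the cost of $a$ at load $\ell$, and add $\nu(a)(M+r(N-\ell))$ to the cost of $-a$ at load $\ell$. If $a_j=s_j$, player $j$ uses $a$, with load $k_a+1$. Otherwise she uses $-a$, with load $N-k_a$. In both cases she pays $\nu(a)(M-a_js_jr(k_a))$. Summing over $a$ gives the required total.

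Now add the costs from all summands and divide by $2\kappa$. Each strategy contains $2^{N-1}$ resources. By (5), adding a suitable positive constant to every resource cost gives
$$c_j(s)=\frac12-\frac{s_j\partial_j\Phi(s)}{2\kappa}\in(0,1).$$
This game is balanced, and $\kappa\Delta_j=\partial_j\Phi$. The statement about algebraic costs follows from the formulas. ∎

**Remark 3.** These games admit two useful modifications.

*Increasing costs.* Adding $M\ell$ to every resource's cost at load $\ell$ adds the constant $M2^{N-2}(N+1)$ to every player's cost. This does not change (E), and it makes all cost functions strictly increasing when $M$ is large.

*Copies.* Any strategy can be replaced by several copies with the same cost. To distinguish them, give every strategy its own private resource with a common small cost, and lower the added constant to compensate. Under both rules, the total probability of a class of copies evolves as before, and the proportions within the class stay fixed.

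### Blocks of players

Let $V(\theta)=\operatorname{Re}\sum_\xi\alpha_\xi e^{\mathrm i\xi\cdot\theta}$ be a trigonometric polynomial on $\mathbb R^D$. We always use rational frequencies. Such polynomials approximate any smooth function in $C^2$ on any compact set: cut the function off, make it periodic, and truncate its Fourier series.

Take $D$ blocks of $n$ players, indexed by pairs $(b,j)$, and define
$$\Phi_n[V](m)=\operatorname{Re}\sum_\xi\alpha_\xi\prod_{b,j}\Big(1+\frac{\mathrm i\,\xi_bm_{bj}}{\sqrt n}\Big).$$
Here $\omega=O(n^{-1/2})$ and $N=Dn$, so the left side of (5) is $O(n^{-1/2})$. Thus **Lemma 2 applies whenever $n\ge C_V/\varepsilon^2$**, for a constant $C_V$ depending only on $V$.

Choose a scale $\lambda=\lambda_n$ with $\lambda\sqrt n\to1$. Put
$$x_{bj}=z_{bj}/\lambda,\qquad \theta_b=\frac1n\sum_jx_{bj},\qquad \zeta_{bj}=x_{bj}-\theta_b,\qquad \|\zeta\|=\max_{b,j,k}|x_{bj}-x_{bk}|.$$
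We use the norm $\max(\|\theta\|_\infty,\|\zeta\|)$, which is within a factor of two of $\|x\|_\infty$.

**Lemma 4.** Let $\Phi=\Phi_n[V]$ and fix $R$. As $n\to\infty$, the following hold uniformly on $\|x\|_\infty\le R$.

1. We have $\Phi=V(\theta)+o(1)$ and $\sqrt n\,\partial_{bj}\Phi=\partial_bV(\theta)+o(1)$. For distinct players, $n\,\partial_{bj}\partial_{b'k}\Phi=\partial_b\partial_{b'}V(\theta)+o(1)$. Derivatives of $\Phi$ are taken in $m$.
2. The update is $o(1)$-close in $C^1$ to $(\theta,\zeta)\mapsto(\theta+\nabla V(\theta),\zeta)$.
3. For two players in the same block,
$$x'_{bj}-x'_{bk}=(x_{bj}-x_{bk})\Big(1-\frac{\partial_b^2V(\theta)+o(1)}n\Big).$$

*Proof.* Each factor in the product equals $\exp(\mathrm i\xi_bx_{bj}/n+o(1/n))$. So the product is $e^{\mathrm i\xi\cdot\theta}+o(1)$, even with one or two factors omitted. This gives (1).

The update adds $\psi(\partial_{bj}\Phi)/\lambda=\partial_bV(\theta)+o(1)$ to $x_{bj}$. The derivative of this increment in another player's coordinate $x_{b'k}$ is
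$$\psi'(\partial_{bj}\Phi)\,(1-m_{b'k}^2)\,\partial_{bj}\partial_{b'k}\Phi=\frac{\partial_b\partial_{b'}V(\theta)+o(1)}n .$$
Its derivative in $x_{bj}$ is zero, which differs from $\partial_b^2V/n$ by $O(1/n)$. The errors in each row of the Jacobian therefore sum to $o(1)$. This gives (2).

Symmetry within blocks and multilinearity give the exact identity
$$\partial_{bj}\Phi-\partial_{bk}\Phi=-(m_{bj}-m_{bk})\,\partial_{bj}\partial_{bk}\Phi .$$
The mean value theorem for $\psi$ and $\tanh$ now gives (3). ∎

By (3), block $b$ synchronizes if $\partial_b^2V$ has a positive average along the orbit. The next construction arranges this for all blocks at once.

## 4. Universality and generic chaos

### Proof of Theorem B

Let $D=2d+1$, with coordinates $(u,v,\tau)\in\mathbb R^d\times\mathbb R^d\times\mathbb R$, and put $w=(v,\tau)$. The coordinate $\tau$ is a clock. Choose a smooth function $U$ given by the following formulas on three disjoint slabs.

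| Slab | $U$ | $\nabla U$ |
|---|---|---|
| $\lvert\tau\rvert\le\frac14$ | $\tau+v\cdot f(u)+2\lvert u\rvert^2$ | $(Df(u)^{\mathsf T}v+4u,\ f(u),\ 1)$ |
| $\lvert\tau-1\rvert\le\frac14$ | $2\tau+2(\tau-1)^2+2\lvert v\rvert^2$ | $(0,\ 4v,\ 2+4(\tau-1))$ |
| $\lvert\tau-2\rvert\le\frac14$ | $u\cdot v/4$ | $(v/4,\ u/4,\ 0)$ |

Starting in the first slab, three applications of $\nabla U$ send $(u,v,\tau)$ to $(f(u),0,0)$.

Choose $r\le\frac18$ so that $|v\cdot\partial_b^2f(u)|\le\frac12$ for all $b\le d$, $u\in K$ and $\|v\|_\infty\le r$. Along these three steps, the sum of $\partial_b^2U$ equals $4+v\cdot\partial_b^2f(u)$ for a $u$-coordinate. It equals $4$ for every other coordinate. So it is always at least $7/2$.

Fix $u_0\in\operatorname{int}K$ and identify $(u,v,\tau)$ with $\theta+\theta_0$, where $\theta_0=(u_0,0,0)$. The uniform profile $x=0$ then lies in $\operatorname{int}\mathcal R$. Set
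$$V_0(\theta)=U(\theta+\theta_0)-\tfrac12|\theta+\theta_0|^2.$$
In the coordinates $(u,v,\tau)$, the map $\theta\mapsto\theta+\nabla V_0(\theta)$ is $\nabla U$. The three-step sum of each $\partial_b^2V_0$ is at least $\frac72-3=\frac12$.

Approximate $V_0$ in $C^2$ by a trigonometric polynomial $V$, on a ball containing a neighborhood of all these three-step orbits. Take $\lambda=n^{-1/2}$. If the approximation is good enough and $n\ge n_0$, Lemma 4(2) gives assertion 2. Since $f(K)\subset\operatorname{int}K$, it also shows that the $(u,w)$-component of $H^3(\mathcal R)$ lies in the interior of $K\times\{\|w\|_\infty\le r\}$. By Lemma 4(3), three steps multiply $\|\zeta\|$ by at most $e^{-1/(4n)}$. This proves assertion 1 and the decay of $\zeta$.

Neither $V$ nor $n_0$ depends on $\varepsilon$. We may therefore take $n=\lceil\max(n_0,C_V)/\varepsilon^2\rceil$ and obtain the game from Lemma 2.

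Finally, the clock moves by at least $\frac12$ at every step. By (4), some clock player $j$ then has $\kappa|\Delta_j|\ge\lambda/4$. Since $\kappa\le\varepsilon$ when $\varepsilon\le\frac12$, this bounds $|\Delta_j|$ below independently of $\varepsilon$. For large $n_0$, all probabilities along the orbit lie in $[\frac14,\frac34]$, so the Nash gap is at least $|\Delta_j|/4$. ∎

### Proof of Theorem C

**The games.** Apply Theorem B to $K=\{u\in\mathbb C:\frac12\le|u|\le2\}$ and a smooth $f$ equal to $(u/|u|)^3$ near $K$. Take the accuracy to be a sufficiently small absolute constant.

Replace each strategy by $J$ copies, as in Remark 3. A profile is now described by the class log-odds $(u,w,\zeta)$ and the proportions $y$ within classes. The latter range over a compact product of simplices $Y$.

Let $\Omega$ be the interior of $\mathcal R\times Y$. Under normalized Lebesgue measure, each player's total probability of the class $+$ has the law $\mathrm{Beta}(J,J)$, which concentrates at $\frac12$. The uniform profile lies in $\operatorname{int}\mathcal R$, so $\Omega$ has measure at least $1-\delta$ for large $J$. Fix such a $J$.

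Put $\varphi=\arg u$ and $\nu=(|u|,w,\zeta,y)$, and use the maximum of the norms of the components. Then:

- $H^3$ maps $\mathcal R\times Y$ into $(\operatorname{int}\mathcal R)\times Y$;
- on $\mathcal R\times Y$, it is at $C^1$-distance less than $1/100$ from $(\varphi,\nu)\mapsto\big(3\varphi,(1,0,\zeta,y)\big)$;
- the Nash gap exceeds an absolute positive constant on $\mathcal R\times Y$ and on its first two images under $H$.

The update depends smoothly on the costs, and $\mathcal R\times Y$ is compact. So these three properties persist under all sufficiently small perturbations of the resource costs, as do positivity and normalization. This defines our open set of games and proves assertion 1. The perturbed games need not be balanced or symmetric.

**Expansion.** Suppose a tangent vector satisfies $\|d\nu\|\le d\varphi$. Its image under $DH^3$ satisfies $d\varphi'\ge2.99\,d\varphi$ and $\|d\nu'\|\le1.01\,d\varphi$. So this cone is invariant, and $d\varphi$ at least doubles every three steps. On the compact region in question, our coordinates are smoothly equivalent to the probability coordinates. Assertion 2 follows.

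**Aperiodicity.** Fix the initial $\nu$ and vary the initial angle $\varphi_0\in\mathbb R$. Lift the angle after $3t$ steps to $\varphi_t\in\mathbb R$, so that $|\varphi_{t+1}-3\varphi_t|\le1/100$. Then $\chi=\lim3^{-t}\varphi_t$ exists, depends continuously on the initial point, and satisfies
$$|\varphi_t-3^t\chi|\le1/200.$$
The cone estimate gives $d\varphi_t/d\varphi_0\ge2^t$. Hence $\varphi_0\mapsto\chi$ is injective.

Suppose the orbit is asymptotic to a cycle of period $T$. Then $3^t(3^T-1)\chi$ is within $1/10$ of $2\pi\mathbb Z$ for all large $t$. Multiplication by $3$ triples such a distance, so the distance must be zero. Thus $\chi\in2\pi\mathbb Q$. For each $\nu$, only countably many $\varphi_0$ have this property. Fubini's theorem gives assertion 3. ∎

## 5. Turing completeness

An unbounded computation cannot tolerate a fixed error at each step. We store two counters in the log-odds of two players, and use one block of players as the finite control. We make the errors summable over every loop, however long, and repair each counter whenever it reaches zero. Error correction is a familiar device in analog computation; see [13].

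### 5.1 A two-counter program

Let $P$ be a common denominator of the fractions in the program. Which fraction applies to $Pj+r$ depends only on $r\in\{0,\dots,P-1\}$. So either $r$ is a halting residue, or one step sends $Pj+r$ to $u_rj+v_r$, for fixed nonnegative integers $u_r,v_r$.

In the manner of Minsky [14], we implement this with two counters $(A_1,A_2)$, starting from $(k,0)$ at instruction $\mathrm{Div}_0$.

- $\mathrm{Div}_r$ tests $A_1$. If $A_1>0$, add $(-1,\mathbf 1_{r=P-1})$ and go to $\mathrm{Div}_{(r+1)\bmod P}$. If $A_1=0$, halt when $r$ is a halting residue; otherwise add $(v_r,0)$ and go to $\mathrm{Mul}_r$.
- $\mathrm{Mul}_r$ tests $A_2$. If $A_2>0$, add $(u_r,-1)$ and go to $\mathrm{Mul}_r$. If $A_2=0$, go to $\mathrm{Div}_0$.

A run consists of *sweeps*. In a sweep, one counter is tested at successive values $j,j-1,\dots,0$. Consecutive sweeps test different counters.

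We lay the program out on the real line, at distinct multiples of $10$ called *sites*. Each instruction has a *test* site, a *read* site, a *repair* site, and a *chain* of three sites for each of its two outcomes. There is also one *halt* site. The test site of $\mathrm{Div}_0$ is $0$.

Each site $q$ has a successor $q^+$, as follows:
$$\text{test}\to\text{read}\to\text{positive chain},\qquad \text{repair}\to\text{zero chain},\qquad\text{halt}\to\text{halt}.$$
Each chain is traversed in order. It leads to the test site of the next instruction, or to the halt site.

Define $w(q)\in\mathbb Z^2$ as follows. At the first site of a chain, it is the vector to be added for that outcome. At the halt site it is $(1,1)$. Elsewhere it is zero. A test or repair site is *for $X\in\{1,2\}$* if its instruction tests $A_X$.

### 5.2 The game

The game has $n$ control players, who share the value $z=\lambda\theta$, and two counter players with $z=ha_1$ and $z=ha_2$. Put
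$$\rho(a)=1-\tanh(ha).$$
This function is decreasing and satisfies $0<\rho(a)\le2\min(1,e^{-2ha})$. For small $h$, we have $-\rho'\ge h/2$ on $[-1,1]$.

**Proposition 5.** For every sufficiently small positive $h\in\eta\mathbb Q$ there are $n$, $\lambda$ and a balanced normalized game in which the control players stay equal and
$$\theta'=G(\theta,a),\qquad a'=a+E(\theta).$$
The following hold for $|y|\le1$ and all $a\in\mathbb R^2$, with implied constants independent of $h$.

- **(P1)** At every site, $E(q+y)=w(q)+O(|y|)$. At a repair site for $X$, also $\|E(q+y)-ye_X\|_\infty\le1/100$, where $e_X$ is the coordinate vector.
- **(P2)** At chain and halt sites, $G(q+y,a)=q^++O(h|y|)$. The same holds at read sites when $y\le h^2\rho(3/4)$.
- **(P3)** At a test site for $X$, $G(q+y,a)=q^++h^2\rho(a_X)(1+O(h^2))+O(h|y|)$.
- **(P4)** If $q$ and $q^\circ$ are the read and repair sites of one instruction, then $G(q+h^2\rho(s),a)=q^\circ-s+O(h)$ for $|s|\le\frac14$.
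- **(P5)** At a repair site, $G(q+y,a)=q^++O(h)$.

If $\varepsilon$ is algebraic, the costs can be chosen algebraic.

*Proof.* Consider the linear map sending a trigonometric polynomial to its values and first derivatives at the sites. Its image is dense in a finite-dimensional space, so it is onto. It is therefore onto from some fixed finite-dimensional space $\mathcal T$ of trigonometric polynomials. Consequently, errors of size $\sigma$ in these data can be removed by adding an element of $\mathcal T$ of size $O(\sigma)$.

*Step 1: the counter increments.* For $X=1,2$, choose a smooth function $\overline W_X$ such that, for $|y|\le1$,
$$
\overline W_X(q+y)=\begin{cases}y&\text{at repair sites for }X,\\ w_X(q)&\text{at all other sites.}\end{cases}
$$
Choose a trigonometric polynomial within $1/200$ of $\overline W_X$ on these intervals, with the same values and derivatives at the sites. Modify it by an element of $\mathcal T$ of size $O(h)$ to obtain $W_X$ with the following properties:

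- $\psi(hW_X(q))=h\,w_X(q)$ at all sites;
- $W_X'(q)=-h$ at test sites for $X$;
- the derivatives at all other sites are unchanged.

As $h\to0$, the $W_X$ stay bounded in a fixed finite-dimensional space.

*Step 2: the control map.* Fix a small $h$. Choose a smooth function $g$ equal to $q^+$ on $[q-1,q+1]$ for every site $q$ other than a read site. At a read site, require instead
$$g=q^+\ \text{ on }[q-1,\ q+h^2\rho(3/4)],\qquad g(q+h^2\rho(s))=q^\circ-s\ \text{ for }|s|\le\tfrac14.$$
These prescriptions concern disjoint closed intervals, so $g$ exists. Choose a trigonometric polynomial $V$ such that $\theta+V'(\theta)$ equals $g$ at the sites and is $h$-close to $g$ in $C^1$ on all the intervals $[q-1,q+1]$.

*Step 3: the game.* Choose $\lambda_n\in\eta\mathbb Q$ with $\lambda_n\sqrt n\to1$. Define
$$\Phi=\Phi_n[V]+h\sum_{X=1}^2(m_X-1)\,\Phi_n[W_X],$$
where the $m_X$ belong to the counter players and $\Phi_n[\cdot]$ involves only the control players.

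The second term is $O(h)$ on the whole cube, uniformly in $n$. Treat it as $\Phi_0$ in Lemma 2. For fixed $h$, the contribution of the first term to (5) tends to zero as $n\to\infty$. So Lemma 2 applies when $h$ is small and $n$ is then large. By symmetry, equal control players stay equal.

For a trigonometric polynomial $F$, let $F^{[0]}(\theta)$ and $F^{[1]}(\theta)$ be the values of $\Phi_n[F]$ and $\lambda^{-1}\partial_j\Phi_n[F]$ when all control players have $z=\lambda\theta$. By Lemma 4(1), $F^{[0]}\to F$ and $F^{[1]}\to F'$ in $C^1$ on compact sets. The update is
$$
E_X(\theta)=\frac{\psi\big(hW_X^{[0]}(\theta)\big)}h,\qquad
G(\theta,a)=\theta+\frac1\lambda\,\psi\Big(\lambda\Big[V^{[1]}(\theta)-h\sum_X\rho(a_X)W_X^{[1]}(\theta)\Big]\Big). \tag{6}
$$

*Step 4: exactness at the sites.* The linear maps $F\mapsto(F^{[0]}(q),F^{[1]}(q))_q$ on $\mathcal T$ converge to a surjective map. So they have bounded right inverses for large $n$. After changing $V,W_1,W_2$ by elements of $\mathcal T$ of size $o(1)$, we therefore have the exact equations
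$$
\psi\big(hW_X^{[0]}(q)\big)=h\,w_X(q),\qquad
\psi\big(\lambda V^{[1]}(q)\big)=\lambda(q^+-q),\qquad
W_X^{[1]}(q)=0. \tag{7}
$$
The first two are imposed at all sites. The third is imposed at all sites except the test and repair sites for $X$.

Suppose $\varepsilon$ is algebraic. After applying $\psi^{-1}$ and rescaling, (7) is a linear system in the coefficients of $V/\kappa$ and $hW_X/\kappa$. Its matrix is algebraic, because the frequencies are rational and each $\tanh(\lambda q)$ is algebraic. Its right-hand sides have the form $\psi^{-1}(t)/\kappa$ with $t\in\eta\mathbb Q$. These numbers are rational for (E) and algebraic for (L). Algebraic solutions are dense among all solutions, so we choose a nearby one. Lemma 2 then gives algebraic costs.

*Step 5: verification.* Take $n$ large in terms of $h$. The functions $W_X^{[0]}$ are bounded in $C^1$ near the sites, independently of $h$. Together with Step 1 and (7), this gives (P1).

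By (6), as $n\to\infty$, $G(\cdot,a)$ converges in $C^1$ to $\theta+V'-h\sum_X\rho(a_X)W_X'$, uniformly in $a$. Thus $G(\cdot,a)=g+O(h)$ in $C^1$ on the intervals $[q-1,q+1]$. This gives (P4) and (P5). It also gives $\partial_\theta G=O(h)$ on the intervals where $g$ is constant.

By (7), $G(q,a)=q^+$ exactly at chain, halt and read sites. This proves (P2). At a test site for $X$, equations (6) and (7) give $G(q,a)=q^++h^2\rho(a_X)(1+o(1))$ as $n\to\infty$, uniformly in $a$. This proves (P3). ∎

### 5.3 Proof of Theorem D

Fix a small $h$ and take the game of Proposition 5. Start with $\theta=0$, $a_2=0$ and $|a_1-k|\le1/100$. All players but the first counter player are then uniform. Her probability can be chosen rational, and computably so when $\varepsilon$ is algebraic.

Call $|a_X-A_X|$ the *error* of counter $X$, where $A_X$ is its value in the exact run of the program. Call $\theta-q$ the *offset*, where $q$ is the current site.

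**Claim.** Suppose a sweep tests $X$, and let $Y$ be the other counter. Suppose it starts at the correct test site, with offset at most $h^3$ in absolute value, error of $X$ at most $0.04$, and error of $Y$ at most $0.02$. Then the sweep is executed correctly. It ends with offset at most $h^3$ in absolute value, error of $X$ at most $0.02$, and error of $Y$ at most $0.04$.

*Positive tests.* Let $y_j$ be the offset at the test site when $A_X=j$, and let $y_j^*$ be the offset at the following read site. Assume inductively that $|y_j|\le h^3$ and that the error of $X$ is at most $\frac18$. By (P3),
$$y_j^*=h^2\rho(a_X)+O(h^4),\qquad |y_j^*|\le2h^2\rho(j-\tfrac18)+|y_j|. \tag{8}$$

If $j\ge1$, then $a_X\ge\frac78$. Since $\rho(\frac34)-\rho(\frac78)\ge h/16$, we get $y_j^*\le h^2\rho(\frac34)$. So (P2) applies, and the control follows the positive chain. Each of the next four steps multiplies the offset by $O(h)$. In particular,
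$$|y_{j-1}|\le\min\big(h^3,\ \tfrac12|y_j^*|\big). \tag{9}$$

By (P1), this instruction adds the correct vector to the counters, up to $O(|y_j|+|y_j^*|)$. By (8) and (9), the sum of these errors over any initial part of the sweep is
$$O\Big(h^3+h^2\sum_{j\ge1}\rho(j-\tfrac18)\Big)=O\Big(h^3+h^2\sum_{j\ge1}e^{-2hj}\Big)=O(h).$$
This bound does not depend on the length of the sweep. So the error of $X$ stays below $\frac18$, and the induction continues down to $j=0$.

*The zero test.* Now $|a_X|\le\frac18$. By (8) and the lower bound on $-\rho'$, we have $y_0^*=h^2\rho(s)$ for some $s=a_X+O(h)$. By (P4), the control moves to the repair site, with offset $-s+O(h)$. During these two steps the counters change by $O(h^2)$.

By (P1), the repair step changes $a_X$ by $-s$ and leaves $a_Y$ unchanged, each up to $0.01+O(h)$. By (P5), the control enters the zero chain with offset $O(h)$. By (P2), it leaves that chain with offset $O(h^4)$. The chain adds the correct vector up to $O(h)$.

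The final error of $X$ is at most $0.01+O(h)$, and that of $Y$ is at most $0.03+O(h)$. This proves the claim for small $h$.

Sweeps alternate between the counters, so the claim applies to every sweep. The orbit therefore executes the whole computation. At each test, the instruction and both counters can be recovered by rounding $\theta$ and $a$.

If the program halts, the control reaches the halt site. By (P2) the offset then tends to zero, and by (P1) both counters tend to $+\infty$. So the mixed profile converges. Its limit is a Nash equilibrium by the last step of §2.3.

If the program does not halt, $\theta$ stays bounded and moves by at least $8$ at every step. By (4), the control players always have a cost difference bounded away from zero. Both of their probabilities are also bounded away from zero. Hence so is the Nash gap. ∎

### 5.4 Proof of Corollary E

Fix the game of Theorem D for a program with an undecidable halting set. Given $k$, write the one nonuniform probability in $p^k$ as $J_+/(J_++J_-)$, with $J_\pm$ positive integers. Replace that player's two strategies by $J_+$ and $J_-$ copies, as in Remark 3. The new game is computable from $k$, and its uniform profile has class probabilities $p^k$. The orbit of the uniform profile converges if and only if the program halts on $k$.

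For matrix games, take the game of Theorem D for rule (E). Define a matrix indexed by pure profiles:
$$\mathbf A(s,s')=-\sum_ic_i(s_i,s'_{-i}).$$
If $x=\bigotimes_ip_i$, then $(\mathbf Ax)_s=-\sum_ic_{is_i}(p)$. Hence the matrix-game update $x'_s\propto x_se^{\eta(\mathbf Ax)_s}$ sends $\bigotimes_ip_i$ to $\bigotimes_ip_i'$. It therefore carries out the same simulation. ∎
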